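\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Cz}{\mathrm{C}_0}
\newcommand*{\Cb}{\mathrm{C_b}}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Lt}{\mathcal{L}^2}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\Bound}{\mathbb{B}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\braket}[2]{\langle #1 \mid #2\rangle}
\newcommand*{\norm}[1]{\lVert #1\rVert}
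\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The universal property of groupoid C*-algebras]
{A short proof of the universal property of groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buss, Holkar and Meyer that
describes the Hilbert module representations of a groupoid
$\Cst$-algebra through unitary cocycles. We show that a unitary
satisfies the cocycle identity if and only if its integrated form is a
$^*$-homomorphism. So disintegration only has to produce a unitary with
prescribed matrix coefficients, and this is read off from one inner
product formula. The proof also gives the automatic boundedness of
densely defined representations.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A family of unitaries $(U_g)$ indexed by a discrete group is a group
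representation if and only if $L(f)=\sum f(g)U_g$ is a
$^*$-homomorphism on the group ring. To recover a group representation
from a representation $L$ of the group $\Cst$-algebra, it is therefore
enough to find unitaries that reproduce $L$. The group law need not be
checked.

For a locally compact groupoid $G$ with a Haar system $\alpha$, the way
back from $\Cst(G,\alpha)$ to $G$ is harder. Renault's Disintegration
Theorem~\cite{Ren87} achieves it by measure theory, for second
countable groupoids and separable Hilbert spaces; see \cite{Nesh} for a
recent account of the \'etale case. For Hausdorff groupoids, Buss,
Holkar and Meyer found a version that covers all Hilbert modules, needs
no countability, and determines $\Cst(G,\alpha)$ up to isomorphism
\cite[Theorem~3.23]{BHM}. They replace the family $(U_g)$ by one
unitary $U$ between two modules of square-integrable functions on the
arrow space. The group law becomes a cocycle identity over the space
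$G^2$ of composable pairs. Their sequel~\cite{BHM2} treats Fell bundles
along the same lines.

We are going to reprove their theorem by carrying the remark about
discrete groups over to groupoids. There are two steps. First, we
integrate $U$ without assuming the cocycle identity. The matrix
coefficients of the error in that identity turn out to be the operators
$L(a^**b)-L(a)^*L(b)$. So $U$ is a cocycle exactly when $L$ is a
$^*$-homomorphism. Secondly, given $L$, we use it to define an inner
product and compute this on two families of product functions on $G^2$.
Within each family, the result identifies the completion with the
domain or the codomain of the unitary that we want. Between the two
families, the result says that this unitary integrates to $L$.

This makes much of the proof in \cite{BHM} unnecessary. We do not need
the extension lemma for kernels over auxiliary spaces
\cite[Lemma~5.3]{BHM}, nor the verification of the cocycle identity on
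composable triples \cite[Proposition~5.6]{BHM}. Nor do we compose
integration and disintegration in both orders and check that each is
natural, as in \cite[Section~6]{BHM}. There is only one map to study,
integration, and we show that it is bijective.

Several ingredients come from \cite{BHM}: the integration formula with
its norm estimate, the construction of the representation of
$\Cz(G^0)$, and the pairing on $\Cc(G^2)$. The operator computation in
Proposition~\ref{pro:criterion} condenses the one in
\cite[Proposition~4.6]{BHM}, where it gives one implication. What we
add is the converse implication and the mixed inner products
in~\eqref{eq:gram}; these two points replace the arguments listed
above. The principle that a cocycle identity is equivalent to
multiplicativity is familiar elsewhere, from descent theory~\cite{BR}
and from corepresentations of quantum groups and groupoids
\cite{BS,Enock}. Hilbert modules were used for disintegration before by
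Androulidakis and Skandalis \cite[Section~5.2]{AS}. We use no results
from these articles. Besides the definition of $\Cst(G,\alpha)$, we
need only the Stone--Weierstrass Theorem, Fubini's Theorem, and basic
facts about Hilbert modules and their tensor products~\cite{Lance}.

Throughout, $G$ is a locally compact, Hausdorff groupoid with object
space $G^0$, arrow space $G^1$, range and source maps $r,s$, and a left
Haar system $\alpha$. Inner products are linear in the second variable.
Sections \ref{sec:measures} and~\ref{sec:universal} set up the notation
and state the theorem. The two steps above are carried out in Sections
\ref{sec:integration} and~\ref{sec:disintegration}, and
Section~\ref{sec:proof} draws the conclusions.

\section{Families of measures and convolution}
\label{sec:measures}

Let $p\colon X\to Y$ be a continuous map of locally compact, Hausdorff
spaces. A \emph{continuous family of measures} $\lambda$ along $p$
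consists of positive Radon measures on the fibres of $p$, such that
fibrewise integration is a map $\lambda\colon\Cc(X)\to\Cc(Y)$. The
Hausdorff completion of $\Cc(X)$ for the inner product
$\braket{a}{b}=\lambda(\bar ab)$ is a Hilbert $\Cz(Y)$-module
$\Lt(X,p,\lambda)$, on which $\Cz(X)$ acts by pointwise multiplication.
If $\mu$ is a continuous family along $q\colon Y\to Z$, then
\begin{equation}
\label{eq:compose}
\Lt(X,p,\lambda)\otimes_{\Cz(Y)}\Lt(Y,q,\mu)
\cong\Lt(X,q\circ p,\mu\circ\lambda),\qquad
a\otimes b\mapsto a\cdot(b\circ p).
\end{equation}
Indeed, this map preserves inner products, and it sends $a\otimes b$ to
$a$ if $b=1$ on $p(\supp a)$. We write $a_n\to a$ in $\Cc(X)$ if the
convergence is uniform and all supports lie in one compact set. This
implies convergence in $\Lt(X,p,\lambda)$.

The Haar system $\alpha=(\alpha^x)$ is a left-invariant continuous
family along $r$ whose measures have full support in the fibres. Its
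image $\tilde\alpha=(\tilde\alpha_x)$ under inversion is a family along
$s$. The space $\Cc(G^1)$ is a $^*$-algebra for
\[
(a*b)(k)=\int a(g)b(g^{-1}k)\dd\alpha^{r(k)}(g),\qquad
a^*(g)=\overline{a(g^{-1})}.
\]
In particular,
\begin{equation}
\label{eq:star}
(a^**b)(k)=\int\overline{a(g)}\,b(gk)\dd\tilde\alpha_{r(k)}(g).
\end{equation}
Juxtaposition of functions means the pointwise product, and
$r^*(c)=c\circ r$. The $\Cst$-algebra $\Cst(G,\alpha)$ is the
completion of $\Cc(G^1)$ in the largest $\Cst$-seminorm dominated by
$\norm{f}_I=\max\{\norm{\alpha(\abs f)}_\infty,
\norm{\tilde\alpha(\abs f)}_\infty\}$, see \cite[Chapter~II]{Ren80}.
Representations of $\Cst$-algebras are always nondegenerate
$^*$-homomorphisms. Thus a representation of $\Cst(G,\alpha)$ on a
Hilbert module $\F$ is the same as a nondegenerate $^*$-homomorphism
$L\colon\Cc(G^1)\to\Bound(\F)$ with $\norm{L(f)}\le\norm f_I$.

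Let $G^2=\{(g,h):s(g)=r(h)\}$. It has three maps to $G^1$, namely,
$d_0(g,h)=h$, $d_1(g,h)=gh$ and $d_2(g,h)=g$. We test functions on
$G^2$ against two kinds of products. For $a,f\in\Cc(G^1)$, let
\[
(a\boxtimes_0f)(g,h)=a(g)f(h),\qquad
(a\boxtimes_1f)(g,h)=a(g)f(gh).
\]

\begin{lemma}
\label{lem:dense}
Fix $i\in\{0,1\}$. The functions $a\boxtimes_if$ belong to $\Cc(G^2)$,
and every $\Phi\in\Cc(G^2)$ is the limit in $\Cc(G^2)$ of a sequence of
linear combinations of them.
\end{lemma}

\begin{proof}
The map $(d_2,d_i)\colon G^2\to G^1\times G^1$ is a closed embedding.
So these functions have compact support. Under pointwise operations,
their span is a $^*$-algebra that separates points and vanishes
nowhere. It is uniformly dense in $\Cz(G^2)$ by the Stone--Weierstrass
Theorem. Multiply a sequence that approximates $\Phi$ by one function
$e\boxtimes_ie$ that is $1$ on $\supp\Phi$.
\end{proof}

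Define families of measures $\lambda_i$ along $d_i$ by
\begin{align*}
\lambda_0(\Phi)(h)&=\int\Phi(g,h)\dd\tilde\alpha_{r(h)}(g),\\
\lambda_1(\Phi)(k)&=\int\Phi(g,g^{-1}k)\dd\alpha^{r(k)}(g),\\
\lambda_2(\Phi)(g)&=\int\Phi(g,h)\dd\alpha^{s(g)}(h).
\end{align*}
The definitions, \eqref{eq:star}, and left invariance give
\begin{equation}
\label{eq:table}
\begin{aligned}
\lambda_0(a\boxtimes_0f)&=r^*(\tilde\alpha(a))f,&\qquad
\lambda_0(\bar a\boxtimes_1f)&=a^**f,\\
\lambda_1(a\boxtimes_0f)&=a*f,&
\lambda_1(a\boxtimes_1f)&=r^*(\alpha(a))f,\\
&&\lambda_2(a\boxtimes_1f)&=a\,r^*(\alpha(f)).
\end{aligned}
\end{equation}
In particular, the families $\lambda_i$ are continuous by
Lemma~\ref{lem:dense}. There are three composite maps
$v_j\colon G^2\to G^0$, with families of measures $\mu_j$:
\begin{equation}
\label{eq:vertices}
\begin{aligned}
v_0&=r\circ d_1=r\circ d_2,&\qquad
\mu_0&=\alpha\circ\lambda_1=\alpha\circ\lambda_2,\\
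v_1&=r\circ d_0=s\circ d_2,&
\mu_1&=\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_2,\\
v_2&=s\circ d_0=s\circ d_1,&
\mu_2&=\tilde\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_1.
\end{aligned}
\end{equation}
The two expressions for each $\mu_j$ agree by invariance and Fubini's
Theorem. On the fibre over $x$, they are $\alpha^x\times\alpha^x$,
$\tilde\alpha_x\times\alpha^x$ and $\tilde\alpha_x\times\tilde\alpha_x$
in the coordinates $(g,gh)$, $(g,h)$ and $(gh,h)$, respectively.

\section{The universal property}
\label{sec:universal}

We recall the representations of $(G,\alpha)$ from
\cite[Section~3]{BHM}. Let $\F$ be a Hilbert module over a
$\Cst$-algebra $D$ and let $\varphi$ be a representation of $\Cz(G^0)$
on $\F$. Let $p\colon X\to G^0$ be one of the maps $r,s,v_0,v_1,v_2$,
with its family of measures $\lambda$. Put
\[
\F_p=\Lt(X,p,\lambda)\otimes_\varphi\F,
\]
and let $M_f$ denote the action of $f\in\Cz(X)$ on it. For
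$a\in\Cc(X)$, the creation operator $T_a=T_a^p\colon\F\to\F_p$,
$\xi\mapsto a\otimes\xi$, is adjointable and satisfies
\[
T_a^*(b\otimes\xi)=\varphi(\lambda(\bar ab))\xi,\qquad
\norm{T_a}^2\le\norm{\lambda(\abs a^2)}_\infty,\qquad
M_fT_a=T_{fa}.
\]
We omit the superscript $p$ when the context determines it. A bounded
operator $W$ between two such modules is determined by its \emph{matrix
coefficients} $T_a^*WT_b$ because elementary tensors span dense
subspaces. Here it suffices to let $a$ and $b$ run through sets with
dense span in the respective $\Lt$-modules.

Let $q\in\{r,s\}$ and $i\in\{0,1,2\}$. Equations \eqref{eq:compose}
and~\eqref{eq:vertices} identify
$\Lt(G^2,d_i,\lambda_i)\otimes_{\Cz(G^1)}\F_q$ with $\F_{q\circ d_i}$.
So $\Phi\in\Cc(G^2)$ also gives creation operators
$S^i_\Phi\colon\F_q\to\F_{q\circ d_i}$, with
\begin{equation}
\label{eq:S}
S^i_\Phi(f\otimes\xi)=\Phi\cdot(f\circ d_i)\otimes\xi,\qquad
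(S^i_\Phi)^*(\Psi\otimes\xi)=\lambda_i(\bar\Phi\Psi)\otimes\xi.
\end{equation}
If a unitary $U\colon\F_s\to\F_r$ intertwines the actions of
$\Cz(G^1)$, then $1\otimes U$ is a unitary
$d_i^*(U)\colon\F_{s\circ d_i}\to\F_{r\circ d_i}$. By construction,
\begin{equation}
\label{eq:diU}
d_i^*(U)\,S^i_\Phi=S^i_\Phi\,U.
\end{equation}

\begin{definition}
A \emph{datum} on $\F$ is a pair $(\varphi,U)$, where $\varphi$ is a
representation of $\Cz(G^0)$ on $\F$ and $U\colon\F_s\to\F_r$ is a
unitary with $UM_f=M_fU$ for all $f\in\Cz(G^1)$. It is a
\emph{representation of $(G,\alpha)$} if it satisfies the \emph{cocycle
identity}
\[
d_1^*(U)=d_2^*(U)\,d_0^*(U)\colon\F_{v_2}\to\F_{v_0}.
\]
\end{definition}

An \emph{isometry} $V\colon\F\to\F'$ is a module map that preserves
inner products; it need not be adjointable. It \emph{intertwines}
$(\varphi,U)$ and $(\varphi',U')$ if $V\varphi(c)=\varphi'(c)V$ for all
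$c\in\Cz(G^0)$ and $(1\otimes V)U=U'(1\otimes V)$. A
$\Cst$-correspondence $\mathcal E$ from $D$ to $D'$ \emph{induces}
representations $L\otimes1$ and $(\varphi\otimes1,U\otimes1)$ on
$\F\otimes_D\mathcal E$ from representations $L$ and $(\varphi,U)$ on
$\F$. Here we identify $(\F\otimes_D\mathcal E)_p$ with
$\F_p\otimes_D\mathcal E$, so that
$d_i^*(U\otimes1)=d_i^*(U)\otimes1$.

\begin{theorem}[Buss, Holkar and Meyer]
\label{the:main}
For every Hilbert module $\F$ over any $\Cst$-algebra $D$, the formula
\begin{equation}
\label{eq:integrate}
L(\bar ab)=(T^r_a)^*\,U\,T^s_b,\qquad a,b\in\Cc(G^1),
\end{equation}
defines a bijection from the representations $(\varphi,U)$ of
$(G,\alpha)$ on $\F$ to the representations $L$ of $\Cst(G,\alpha)$ on
$\F$. These bijections have the following properties:
\begin{enumerate}
\item\label{en:isometry} an isometry of Hilbert $D$-modules intertwines
two representations of $(G,\alpha)$ if and only if it intertwines their
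images;
\item\label{en:induction} they commute with induction along
$\Cst$-correspondences.
\end{enumerate}
If another $\Cst$-algebra $B$ admits bijections with these properties,
then there is a unique isomorphism $B\cong\Cst(G,\alpha)$ that matches
the two families of bijections.
\end{theorem}

\section{Integration}
\label{sec:integration}

Fix a datum $(\varphi,U)$ on $\F$. We do not assume the cocycle
identity.

\begin{lemma}
\label{lem:integrate}
Equation~\eqref{eq:integrate} defines a linear map
$L\colon\Cc(G^1)\to\Bound(\F)$, the \emph{integrated form} of
$(\varphi,U)$. The vectors $L(f)\xi$ span a dense subspace of $\F$, and
\begin{equation}
\label{eq:phi}
\norm{L(f)}\le\norm f_I,\qquad
\varphi(c)L(f)=L(r^*(c)f)
\end{equation}
for $f\in\Cc(G^1)$, $c\in\Cz(G^0)$. The map $L$ determines
$(\varphi,U)$.
\end{lemma}

\begin{proof}
If $e\in\Cc(G^1)$ is $1$ on $\supp a$, then
$T_a^*UT_b=T_e^*M_{\bar a}UT_b=T_e^*UT_{\bar ab}$. One $e$ works for
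finitely many $a$. So this operator depends only on $\bar ab$, and
depends linearly on it. Any $f\in\Cc(G^1)$ factors as $\bar ab$ with
$a,b\in\Cc(G^1)$ and $\abs a=\abs b=\abs f^{1/2}$. Then
$\norm{L(f)}\le\norm{T^r_a}\norm{T^s_b}\le\norm f_I$. The second
formula in~\eqref{eq:phi} follows from
$T^r_a\varphi(\bar c)=T^r_{r^*(\bar c)a}$.

The vectors $UT_b\xi$ span a dense subspace of $\F_r$. So the closed
span of the vectors $L(f)\xi$ contains all
$T_a^*(b\otimes\xi)=\varphi(\alpha(\bar ab))\xi$. It is $\F$ because
$\varphi$ is nondegenerate and the functions $\alpha(\bar ab)$ span an
ideal in $\Cz(G^0)$ without common zeros. Now $L$ determines $\varphi$
by~\eqref{eq:phi}, and then $U$ by~\eqref{eq:integrate}.
\end{proof}

\begin{proposition}
\label{pro:criterion}
The following are equivalent:
\begin{enumerate}
\item\label{en:c1} $(\varphi,U)$ satisfies the cocycle identity;
\item\label{en:c2} $L(a)^*L(b)=L(a^**b)$ for all $a,b\in\Cc(G^1)$;
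\item\label{en:c3} $L$ is a $^*$-homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The cocycle identity says that
$W=d_0^*(U)-d_2^*(U)^*d_1^*(U)\colon\F_{v_2}\to\F_{v_1}$ vanishes. We
claim that if $\Phi,\Psi\in\Cc(G^2)$ satisfy
$\bar\Phi\Psi=\bar a\boxtimes_1b$, then
\begin{equation}
\label{eq:defect}
T_\Phi^*WT_\Psi=L(a^**b)-L(a)^*L(b).
\end{equation}
For a discrete group, this is what we get by summing
$\overline{a(g)}b(gh)(U_h-U_g^*U_{gh})$ over $g$ and $h$. In general,
\eqref{eq:S} and~\eqref{eq:table} give, for $f\otimes\xi\in\F_r$,
\begin{align*}
(S^0_\Phi)^*S^0_\Psi(f\otimes\xi)
&=\lambda_0(\bar a\boxtimes_1b)f\otimes\xi
=M_{a^**b}(f\otimes\xi),\\
(S^2_\Phi)^*S^1_\Psi(f\otimes\xi)
&=\lambda_2(\bar a\boxtimes_1(bf))\otimes\xi
=\bar a\otimes\varphi(\alpha(bf))\xi
=T_{\bar a}T_{\bar b}^*(f\otimes\xi).
\end{align*}
Let $e\in\Cc(G^1)$ be $1$ on the supports of $a$, $b$ and $a^**b$ and
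on the three sets $d_i(\supp\Phi\cup\supp\Psi)$. Then
$T_\Phi=S^i_\Phi T_e$ and $T_\Psi=S^i_\Psi T_e$ for each $i$.
Using~\eqref{eq:diU}, we get
\begin{align*}
T_\Phi^*\,d_0^*(U)\,T_\Psi
&=T_e^*(S^0_\Phi)^*S^0_\Psi UT_e
=T_e^*M_{a^**b}UT_e=L(a^**b),\\
(d_2^*(U)T_\Phi)^*\,d_1^*(U)T_\Psi
&=(UT_e)^*(S^2_\Phi)^*S^1_\Psi UT_e
=(T_{\bar a}^*UT_e)^*\,T_{\bar b}^*UT_e=L(a)^*L(b).
\end{align*}
This proves~\eqref{eq:defect}.

Every function $\bar a\boxtimes_1b$ factors as $\bar\Phi\Psi$. So
\ref{en:c1} implies~\ref{en:c2}. Conversely, \eqref{eq:defect} applies
whenever $\Phi$ and $\Psi$ are both $\boxtimes_1$-products. These span
dense subspaces of the modules $\Lt(G^2,v_j,\mu_j)$ by
Lemma~\ref{lem:dense}. So \ref{en:c2} implies $W=0$.

Clearly, \ref{en:c3} implies~\ref{en:c2}. If \ref{en:c2} holds, then
\[
L(b)^*L(a)^*L(f)=L(b^**a^**f)=L(a*b)^*L(f)
\]
for all $f$. We may cancel $L(f)$ by Lemma~\ref{lem:integrate}, so $L$
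is multiplicative. Then $L(a)^*L(f)=L(a^**f)=L(a^*)L(f)$, and
cancelling again gives $L(a)^*=L(a^*)$.
\end{proof}

\section{Disintegration}
\label{sec:disintegration}

It remains to find a datum with a given integrated form. At no extra
cost, we allow densely defined representations, as in
\cite{Ren87,BHM}. Only the case $\F_0=\F$ of the following definition
is needed for Theorem~\ref{the:main}.

\begin{definition}
\label{def:prerep}
Let $\F_0\subseteq\F$ be a dense submodule. A \emph{pre-representation}
is a linear map $L$ from $\Cc(G^1)$ to the module maps $\F_0\to\F$ such
that
\begin{enumerate}
\item\label{en:p1}
$\braket{\xi}{L(f_n)\eta}\to\braket{\xi}{L(f)\eta}$ in norm if
$f_n\to f$ in $\Cc(G^1)$ and $\xi,\eta\in\F_0$;
\item\label{en:p2}
$\braket{L(f)\xi}{L(f')\eta}=\braket{\xi}{L(f^**f')\eta}$ for
$f,f'\in\Cc(G^1)$, $\xi,\eta\in\F_0$;
\item\label{en:p3} the vectors $L(f)\xi$ span a dense subspace of $\F$.
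\end{enumerate}
\end{definition}

Fix a pre-representation $L$.

\begin{lemma}
\label{lem:phi}
There is a representation $\varphi$ of $\Cz(G^0)$ on $\F$ with
$\varphi(c)L(f)\xi=L(r^*(c)f)\xi$.
\end{lemma}

\begin{proof}
Let $c\in\Cb(G^0)$. Equation~\eqref{eq:star} gives
$(r^*(c)f)^**f'=f^**(r^*(\bar c)f')$. So
\[
\braket{L(r^*(c)f)\xi}{L(f')\eta}
=\braket{L(f)\xi}{L(r^*(\bar c)f')\eta}.
\]
Hence $\varphi(c)$ is well defined on the dense span of the vectors
$L(f)\xi$, with formal adjoint $\varphi(\bar c)$. The map $\varphi$ is
a unital homomorphism. If $c'=(\norm c_\infty^2-\abs c^2)^{1/2}$ and
$\zeta$ is in this span, then
\[
\braket{\varphi(c)\zeta}{\varphi(c)\zeta}
+\braket{\varphi(c')\zeta}{\varphi(c')\zeta}
=\norm c_\infty^2\braket{\zeta}{\zeta}.
\]
So $\varphi(c)$ extends to an adjointable operator. The restriction to
$\Cz(G^0)$ is nondegenerate because $r^*(c)f=f$ if $c=1$ on
$r(\supp f)$.
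\end{proof}

\begin{proposition}
\label{pro:disintegrate}
There is a datum $(\varphi,U)$ whose integrated form $L'$ satisfies
\begin{equation}
\label{eq:extends}
L'(a)L(f)\xi=L(a*f)\xi\qquad
\text{for all }a,f\in\Cc(G^1),\ \xi\in\F_0.
\end{equation}
\end{proposition}

\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:phi}. For $\Phi,\Psi\in\Cc(G^2)$ and
$k\in G^1$, let
\[
[\Phi,\Psi](k)=\int\overline{\Phi(g,h)}\,\Psi(g,hk)\dd\mu_{2,r(k)}(g,h).
\]
The two expressions for $\mu_2$ in~\eqref{eq:vertices} give
\begin{align*}
[a\boxtimes_0f,\Psi](k)&=\int\overline{f(l)}\int\overline{a(g)}\,
\Psi(g,lk)\dd\tilde\alpha_{r(l)}(g)\dd\tilde\alpha_{r(k)}(l),\\
[a\boxtimes_1f,\Psi](k)&=\int\overline{f(l)}\int\overline{a(g)}\,
\Psi(g,g^{-1}lk)\dd\alpha^{r(l)}(g)\dd\tilde\alpha_{r(k)}(l).
\end{align*}
The inner integrals are $\lambda_i((\bar a\circ d_2)\Psi)(lk)$ for
$i=0,1$. So \eqref{eq:star} implies
\[
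[a\boxtimes_if,\,b\boxtimes_jf']
=f^**\lambda_i\bigl((\bar ab)\boxtimes_jf'\bigr),\qquad i,j\in\{0,1\}.
\]
In general, $[\Phi,\Psi]$ is bounded by
$\norm{\mu_2(\abs\Phi)}_\infty\norm\Psi_\infty$ and vanishes outside
the compact set $d_0(\supp\Phi)^{-1}d_0(\supp\Psi)$. Hence the last
formula and Lemma~\ref{lem:dense} show that $[\Phi,\Psi]\in\Cc(G^1)$.
Moreover, $[\Phi_n,\Psi_n]\to[\Phi,\Psi]$ in $\Cc(G^1)$ if
$\Phi_n\to\Phi$ and $\Psi_n\to\Psi$ in $\Cc(G^2)$.

Give the algebraic tensor product $\Cc(G^2)\odot\F_0$ the $D$-valued
sesquilinear form
$\braket{\Phi\otimes\xi}{\Psi\otimes\eta}
=\braket{\xi}{L([\Phi,\Psi])\eta}$. Then
\begin{equation}
\label{eq:gram}
\braket{(a\boxtimes_if)\otimes\xi}{(b\boxtimes_jf')\otimes\eta}
=\bigl\langle L(f)\xi\bigm|
L\bigl(\lambda_i((\bar ab)\boxtimes_jf')\bigr)\eta\bigr\rangle.
\end{equation}
Everything else is read off from this formula and~\eqref{eq:table}.

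For $i=j=0$, the right side is
$\braket{L(f)\xi}{\varphi(\tilde\alpha(\bar ab))L(f')\eta}$, which is
the inner product of $a\otimes L(f)\xi$ and $b\otimes L(f')\eta$ in
$\F_s$. For $i=j=1$, it is their inner product in $\F_r$. In
particular, our form is positive semidefinite on the span of the
elements $(a\boxtimes_0f)\otimes\xi$. It is so everywhere by
Lemma~\ref{lem:dense} and Definition~\ref{def:prerep}.\ref{en:p1}.
Thus it is also Hermitian, and the Hausdorff completion of
$\Cc(G^2)\odot\F_0$ is a Hilbert $D$-module $\mathcal N$. We get
isometries
\begin{alignat*}{2}
J_s&\colon\F_s\to\mathcal N,&\qquad
a\otimes L(f)\xi&\mapsto(a\boxtimes_0f)\otimes\xi,\\
J_r&\colon\F_r\to\mathcal N,&\qquad
a\otimes L(f)\xi&\mapsto(a\boxtimes_1f)\otimes\xi.
\end{alignat*}
Both have dense range, again by Lemma~\ref{lem:dense} and continuity.
So they are unitary, and so is $U=J_r^*J_s\colon\F_s\to\F_r$.

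For $i=1$ and $j=0$, equation~\eqref{eq:gram} now reads
\[
\braket{T_aL(f)\xi}{UT_bL(f')\eta}
=\braket{L(f)\xi}{L((\bar ab)*f')\eta}.
\]
That is, $T_a^*UT_bL(f')\eta=L((\bar ab)*f')\eta$. So $T_a^*UT_b$
depends only on $\bar ab$. For $m\in\Cz(G^1)$, this gives
$T_a^*M_mUT_b=T_{\bar ma}^*UT_b=T_a^*UT_{mb}=T_a^*UM_mT_b$. Thus
$M_mU=UM_m$, so $(\varphi,U)$ is a datum, and it
satisfies~\eqref{eq:extends}.
\end{proof}

\section{Proof of the universal property}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
By Lemma~\ref{lem:integrate} and Proposition~\ref{pro:criterion},
integration maps the representations of $(G,\alpha)$ injectively to
representations of $\Cst(G,\alpha)$. Any representation $L$ of
$\Cst(G,\alpha)$ is a pre-representation with $\F_0=\F$.
Proposition~\ref{pro:disintegrate} gives a datum with
$L'(a)L(f)=L(a)L(f)$ for all $a,f$, so that $L'=L$. This datum
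satisfies the cocycle identity by Proposition~\ref{pro:criterion}.
Hence integration is bijective.

Let $(\varphi,U)$ and $(\varphi',U')$ be representations on $\F$ and
$\F'$ with integrated forms $L$ and $L'$, and let $V\colon\F\to\F'$ be
an isometry. If $V$ intertwines $L$ and $L'$, then it intertwines
$\varphi$ and $\varphi'$ by~\eqref{eq:phi}. So we may assume the latter
in proving either direction of~\ref{en:isometry}. Then
$(1\otimes V)T_b=T_bV$ and $T_a^*(1\otimes V)=VT_a^*$, as one sees on
elementary tensors. Therefore,
\[
T_a^*\bigl(U'(1\otimes V)-(1\otimes V)U\bigr)T_b
=L'(\bar ab)V-VL(\bar ab).
\]
This proves both directions. The creation operators for
$\F\otimes_D\mathcal E$ are $T_a\otimes1$. So
$(\varphi\otimes1,U\otimes1)$ integrates to $L\otimes1$, which
is~\ref{en:induction}.

Uniqueness is the usual Yoneda argument, compare
\cite[Proposition~3.7]{Meyer}. Let $A=\Cst(G,\alpha)$. The two families
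of bijections combine to bijections $\beta$ from representations of $A$
to representations of $B$. View $A$ and $B$ as Hilbert modules over
themselves and put
\[
\sigma=\beta(\id_A)\colon B\to\mathcal M(A),\qquad
\tau=\beta^{-1}(\id_B)\colon A\to\mathcal M(B).
\]
We extend representations to multiplier algebras without changing
notation. For a representation $L$ of $A$ on $\F$, the canonical
unitary $A\otimes_L\F\cong\F$ intertwines $\id_A\otimes1$ and $L$. So
\ref{en:isometry} and~\ref{en:induction} give $\beta(L)=L\circ\sigma$.
In the same way, $\beta^{-1}$ is composition with $\tau$. Hence
$\tau\circ\sigma=\id_B$ and $\sigma\circ\tau=\id_A$. The elements
$\tau(a)b$ for $a\in A$, $b\in B$ span a dense subspace of $B$, and
$\sigma(\tau(a)b)=a\sigma(b)\in A$. Thus $\sigma(B)\subseteq A$, and
similarly $\tau(A)\subseteq B$. So $\sigma$ is an isomorphism $B\to A$
that induces $\beta$. Any such isomorphism equals $\beta(\id_A)$.
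\end{proof}

We also recover the automatic boundedness result
\cite[Corollary~6.2]{BHM}.

\begin{corollary}
\label{cor:bounded}
For every pre-representation $L$, there is a representation $L'$ of
$\Cst(G,\alpha)$ on $\F$ with $L'(f)|_{\F_0}=L(f)$ for all
$f\in\Cc(G^1)$.
\end{corollary}

\begin{proof}
The map $L'$ in Proposition~\ref{pro:disintegrate} is nondegenerate and
bounded by the $I$-norm by Lemma~\ref{lem:integrate}. It is
multiplicative by~\eqref{eq:extends} and associativity. It preserves
the involution because
\[
\braket{L'(a)L(f)\xi}{L(f')\eta}
=\braket{\xi}{L(f^**a^**f')\eta}
=\braket{L(f)\xi}{L'(a^*)L(f')\eta}.
\]
Finally,
$\braket{L'(a)\xi}{L(f)\eta}=\braket{\xi}{L(a^**f)\eta}
=\braket{L(a)\xi}{L(f)\eta}$ for $\xi,\eta\in\F_0$. So
$L'(a)\xi=L(a)\xi$.
\end{proof}

\begin{remark}
In \cite[Definition~5.1]{BHM}, the domain $\F_0$ is merely a vector
space with a linear map $\iota\colon\F_0\to\F$ of dense range. This
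case reduces to ours. On the submodule generated by $\iota(\F_0)$, let
$f$ act by $\sum\iota(\xi_n)y_n\mapsto\sum(L(f)\xi_n)y_n$, with $y_n$
in the unitisation of $D$. This is well defined because the inner
product of the right side with $L(f')\eta$ is
$\braket{\sum\iota(\xi_n)y_n}{L(f^**f')\eta}$. The three conditions in
Definition~\ref{def:prerep} are inherited.
\end{remark}

\end{document}
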